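# A direct proof that a real tree has magnitude 1 + L/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouafia proved that a compact ℝ-tree of total length $L\in[0,\infty]$ has magnitude $1+L/2$. We give a direct proof from one calculus identity and the Cauchy–Schwarz inequality, using no earlier result about magnitude. We also prove in a few lines his second main theorem, that the support of the diversity-maximizing measure contains no branch point. The same argument gives a negative answer to his question of whether dense branching forces this measure onto the leaves.

## 1. Statements and previous work

For a finite signed Borel measure $\mu$ on a nonempty compact metric space $X$, put
$$
E(\mu)=\iint e^{-d(x,y)}\,d\mu(x)\,d\mu(y).
$$
For spaces of negative type, which include all trees, the *magnitude* is defined as in [B] by
$$
|X|=\sup\{1/E(\mu):\ \mu(X)=1\}.
$$
See [M1] for equivalent definitions. We will not use negative type, since the positivity of $E(\mu)$ in this definition comes out of the proof. A probability measure is *diversity-maximizing* if it minimizes $E$ among probability measures.

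An *ℝ-tree* is a metric space in which any two points $x,y$ are joined by a unique geodesic segment $[x,y]$, and $[x,z]\subseteq[x,y]\cup[y,z]$ for all $x,y,z$. Its *skeleton* $\operatorname{Sk}(X)$ is the union of the open segments $(x,y)$. The remaining points are the *leaves*. A point $b$ is a *branch point* if $X\setminus\{b\}$ has at least three components. The *length measure* $\lambda$ is one-dimensional Hausdorff measure restricted to the skeleton, so it is Lebesgue measure on every segment. The *total length* is $L=\lambda(X)$.

**Theorem A** (Bouafia [B, Theorem 3]). *Every compact ℝ-tree satisfies $|X|=1+L/2$, whether $L$ is finite or infinite.*

**Theorem B** (Bouafia [B, Theorem 5]). *The support of a diversity-maximizing measure on a compact ℝ-tree contains no branch point.*

### Previous proofs

The case of an interval in Theorem A is due to Leinster and Willerton [LW]. Leinster [L, §2.3] computed the magnitude of a wedge sum of finite spaces. To my knowledge, the only previous proof of the full theorem is the one in [B], which has five stages:

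1. Embed $(X,\sqrt d)$ in Hilbert space and deduce, through Gaussian kernels, that $E$ is positive definite.
2. Show that a weight measure, when one exists, computes the magnitude.
3. Prove a wedge-sum formula for weight measures, and apply it inductively, starting from intervals, to finite simplicial trees.
4. Show by a second induction that finitely spanned subtrees of $X$ are simplicial trees. This gives the lower bound.
5. Obtain the upper bound from Meckes's theorem that magnitude is lower semicontinuous under Gromov–Hausdorff convergence [M1, Theorem 2.6].

The proof of Theorem B in [B] moves the mass of a small ball to three nearby points. It estimates the change of energy separately inside and outside a second ball, and then takes a limit involving two small parameters.

### What is new

Our proof of Theorem A writes the mass and the energy of an arbitrary measure in terms of a single function $\hat\mu$ on the tree, rooted at a point $\rho$:
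$$
\mu(X)=\hat\mu(\rho)+\int\hat\mu\,d\lambda,
\qquad
E(\mu)=\hat\mu(\rho)^2+2\int\hat\mu^{\,2}\,d\lambda .
$$
The upper bound is then Cauchy–Schwarz, and the lower bound comes from its equality case. From the five stages above we keep only the exhaustion by finite unions of segments, and we use these unions merely as sets.

For Theorem B we keep Bouafia's three test points, but replace the transfer of mass, the regional estimates and the limit by one pointwise inequality.

Finally, the open problem in [B, §5] asks whether the diversity-maximizing measure satisfies $\mu(\operatorname{Sk}(X))=0$ whenever the branch points are dense. A positive answer is expected there. The following result, which appears to be new, shows that the answer is negative.

**Theorem C.** *For every $\varepsilon>0$ there is a compact ℝ-tree with dense branch points whose diversity-maximizing measure gives the skeleton mass at least $1-\varepsilon$.*

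### Sources of the ideas

Identity (3) below is a tree version of the classical moving-average representation of the Ornstein–Uhlenbeck process, whose covariance is $e^{-|s-t|}$ (see [D]). Bouafia uses the corresponding Gaussian vector on a finite tree for another purpose, the analysis of an algorithm [B, §4]. The view of magnitude as a squared Hilbert-space norm is due to Meckes [M2]. No result from these works is needed below.

## 2. Proof of Theorem A

Fix a root $\rho\in X$ and a dense sequence $(x_n)$, and put $T_n=[\rho,x_1]\cup\dots\cup[\rho,x_n]$. We use two standard facts about ℝ-trees (see [J] for background), and include their proofs for completeness.

**(a)** *For all $x,y$ there is $z$ with $[\rho,x]\cap[\rho,y]=[\rho,z]$ and $z\in[x,y]$.*

The intersection is a segment $[\rho,z]$ by uniqueness of geodesics. The connected set $[x,y]$ is covered by the closed sets $[\rho,x]$ and $[\rho,y]$ and meets both, so it contains some $t\in[\rho,z]$. Then $d(x,y)=d(x,z)+d(z,y)+2d(t,z)$, which forces $t=z$.

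**(b)** *The sets $T_n$ cover the skeleton. Hence $\lambda$ is σ-finite and $\lambda(T_n)\uparrow L$.*

If $t\in(x,y)$, choose $x_i,x_j$ with $d(x,x_i)<d(x,t)$ and $d(y,x_j)<d(y,t)$. Then $t$ lies in $[x,x_i]\cup[x_i,\rho]\cup[\rho,x_j]\cup[x_j,y]$, but not in the first or last of these segments.

### Mass and energy

The only integral we compute is $e^{-c\ell}+c\int_0^\ell e^{-cs}\,ds=1$. On a segment $[a,b]$ of $X$ it reads
$$
e^{-c\,d(a,b)}+c\int_{[a,b]}e^{-c\,d(t,b)}\,d\lambda(t)=1. \tag{1}
$$
Define
$$
k(t,x)=e^{-d(t,x)}\,\mathbf 1_{[\rho,x]}(t),
\qquad
\hat\mu(t)=\int k(t,x)\,d\mu(x).
$$
The kernel $k$ is Borel, because $t\in[\rho,x]$ is the closed condition $d(\rho,t)+d(t,x)=d(\rho,x)$. With $z$ as in (a),
$$
k(t,x)\,k(t,y)=e^{-d(x,y)}\,e^{-2d(t,z)}\,\mathbf 1_{[\rho,z]}(t).
$$
Applying (1) with $c=1$ on $[\rho,x]$, and with $c=2$ on $[\rho,z]$, therefore gives
$$
1=k(\rho,x)+\int k(t,x)\,d\lambda(t), \tag{2}
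$$
$$
e^{-d(x,y)}=k(\rho,x)\,k(\rho,y)+2\int k(t,x)\,k(t,y)\,d\lambda(t). \tag{3}
$$
Integrate (2) against $\mu$ and (3) against $\mu\otimes\mu$. Fubini's theorem applies because $k\ge0$ and the left sides are at most $1$. We obtain
$$
\mu(X)=\hat\mu(\rho)+\int\hat\mu\,d\lambda,
\qquad
E(\mu)=\hat\mu(\rho)^2+2\int\hat\mu^{\,2}\,d\lambda. \tag{4}
$$
In particular, $E(\mu)>0$ whenever $\mu(X)\ne0$.

### Upper bound

We may assume $L<\infty$. By (4), the Cauchy–Schwarz inequality for the vectors $(1,1/\sqrt2)$ and $(\hat\mu(\rho),\sqrt2\,\hat\mu)$ of $\mathbb R\oplus L^2(\lambda)$ says that
$$
\mu(X)^2\le(1+L/2)\,E(\mu).
$$
Hence $|X|\le1+L/2$.

### Lower bound

Equality above holds if $\hat\mu$ is $1$ at the root and $1/2$ elsewhere. We realize these values on $T_n$.

The measure $\sigma_x=\delta_x+\lambda|_{[\rho,x]}$ satisfies $\hat\sigma_x=\mathbf 1_{[\rho,x]}$. Indeed, $\hat\sigma_x$ vanishes off $[\rho,x]$, and for $t\in[\rho,x]$ identity (1) gives
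$$
\hat\sigma_x(t)=e^{-d(t,x)}+\int_{[t,x]}e^{-d(t,s)}\,d\lambda(s)=1.
$$
By (a), the segments $[\rho,x]$ form a family closed under intersection. So, by inclusion–exclusion, $\mathbf 1_{T_n}$ is a finite linear combination of their indicators. Since also $\{\rho\}=[\rho,\rho]$, some finite linear combination $w_n$ of the measures $\sigma_x$ satisfies
$$
\hat w_n=\tfrac12\bigl(\mathbf 1_{\{\rho\}}+\mathbf 1_{T_n}\bigr).
$$
By (4), $w_n(X)=E(w_n)=1+\lambda(T_n)/2$. Taking $\mu=w_n/w_n(X)$ in the definition of magnitude gives
$$
|X|\ge1+\lambda(T_n)/2.
$$
By (b), the right side tends to $1+L/2$, including when $L=\infty$. ∎

**Remark.** Compactness was used only to obtain a dense sequence. With the same definition of $|X|$, the proof applies to every separable ℝ-tree.

## 3. Proof of Theorem B

On a compact ℝ-tree the diversity-maximizing measure exists and is unique [B, §2]. The arguments below apply to any diversity-maximizing measure $\mu$, so they do not rely on this. Put
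$$
C=E(\mu)>0,\qquad u(y)=\int e^{-d(x,y)}\,d\mu(x).
$$
We need the standard first-order condition (cf. [LR]):
$$
u\ge C\ \text{ on }X,\qquad u=C\ \text{ on }\operatorname{supp}\mu. \tag{5}
$$
The inequality holds because the derivative of $E((1-s)\mu+s\delta_y)$ at $s=0$ is $2(u(y)-C)$, and this must be nonnegative. The equality follows because $u$ is continuous and $\int u\,d\mu=C$.

Let $b$ be a branch point. For a sufficiently small $r\in(0,\log2)$, choose $y_1,y_2,y_3$ at distance $r$ from $b$, in three different components of $X\setminus\{b\}$.

If $x$ lies outside the component of $y_i$, then $[x,y_i]$ passes through $b$, so $d(x,y_i)=d(x,b)+r$. For every $x\in X$ this holds for at least two indices $i$. For the remaining index, the triangle inequality gives $d(x,y_i)\ge d(x,b)-r$. Thus
$$
\sum_{i=1}^3e^{-d(x,y_i)}\le(e^r+2e^{-r})\,e^{-d(x,b)}\qquad\text{for all }x\in X.
$$
Now $e^r+2e^{-r}-3=e^{-r}(e^r-1)(e^r-2)<0$. Integrating against $\mu$ and using (5), we get
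$$
3C\le u(y_1)+u(y_2)+u(y_3)\le(e^r+2e^{-r})\,u(b)<3u(b).
$$
So $u(b)>C$, and $b\notin\operatorname{supp}\mu$ by (5). ∎

## 4. Proof of Theorem C

With two test points instead of three, the preceding argument shows that a small side branch carries little mass. We therefore attach very small side branches at a dense set of points of a long interval.

**The tree.** For $r>0$, put
$$
\varphi(r)=\frac{e^{r^2}\bigl(e^{r^2}\cosh r-1\bigr)}{\sinh r}.
$$
This is positive and tends to $0$ as $r\to0$. Let $I=[0,\ell]$ with $\ell=6/\varepsilon$, and let $(q_n)$ be a dense sequence of distinct points of $(0,\ell)$. Choose positive numbers $r_n\to0$ such that
$$
q_n\pm r_n\in I\qquad\text{and}\qquad\sum_n\varphi(r_n)\le1.
$$
Fix any compact ℝ-tree $D$ with dense branch points, for example a typical realization of the Brownian tree. For each $n$, take a copy $H_n$ of $D$ rescaled to diameter $r_n^2$, and identify one of its points with $q_n$.

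With the path metric, $X=I\cup\bigcup_nH_n$ is an ℝ-tree. It is compact because $\operatorname{diam}H_n\to0$. The closure of its set of branch points contains every $H_n$, hence every $q_n$, hence $I$. So the branch points are dense in $X$.

Let $\mu$, $u$ and $C$ be as in Section 3.

**Each side branch satisfies $\mu(H_n)\le C\varphi(r_n)$.** Drop the index $n$. Every $x\in X$ is at distance $d(x,q)+r$ from at least one of the two points $q\pm r$, and from both if $x\in H$. Both distances are always at least $d(x,q)-r$. Since $e^{-r}=\cosh r-\sinh r$, it follows that
$$
\tfrac12\bigl(e^{-d(x,q-r)}+e^{-d(x,q+r)}\bigr)
\le\bigl(\cosh r-\mathbf 1_H(x)\sinh r\bigr)\,e^{-d(x,q)}.
$$
Integrate against $\mu$. Using (5) and the bound $d(x,q)\le r^2$ on $H$, we obtain
$$
C\le u(q)\cosh r-e^{-r^2}\mu(H)\sinh r. \tag{6}
$$
We may assume $\mu(H)>0$. Then $H$ contains a point $p\in\operatorname{supp}\mu$, and the triangle inequality gives
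$$
u(q)\le e^{d(p,q)}u(p)\le e^{r^2}C.
$$
Substituting this in (6) gives $\mu(H)\le C\varphi(r)$.

**Conclusion.** Any atom $p$ of $\mu$ has mass at most $u(p)=C$. Hence the two endpoints of $I$ carry total mass at most $2C$. Comparing $\mu$ with the uniform probability measure on $I$ gives
$$
C\le\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell e^{-|s-t|}\,ds\,dt\le\frac2\ell .
$$
Therefore
$$
\mu\bigl(X\setminus(0,\ell)\bigr)\le2C+C\sum_n\varphi(r_n)\le3C\le\frac6\ell=\varepsilon .
$$
Since $(0,\ell)\subseteq\operatorname{Sk}(X)$, the theorem follows. ∎

## References

[B] P. Bouafia, *Magnitude and diversity of trees*, arXiv:2605.03681 (2026).

[D] J. L. Doob, *The Brownian movement and stochastic equations*, Ann. of Math. 43 (1942), 351–369.

[J] S. Janson, *Real trees*, arXiv:2303.07920 (2023).

[L] T. Leinster, *The magnitude of metric spaces*, Doc. Math. 18 (2013), 857–905.

[LR] T. Leinster and E. Roff, *The maximum entropy of a metric space*, Q. J. Math. 72 (2021), 1271–1309.

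[LW] T. Leinster and S. Willerton, *On the asymptotic magnitude of subsets of Euclidean space*, Geom. Dedicata 164 (2013), 287–310.

[M1] M. W. Meckes, *Positive definite metric spaces*, Positivity 17 (2013), 733–757.

[M2] M. W. Meckes, *Magnitude, diversity, capacities, and dimensions of metric spaces*, Potential Anal. 42 (2015), 549–572.
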